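\documentclass[a4paper]{article}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Larger cliques from the claw-bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greaves, Koolen and Park used a cubic polynomial to exclude an infinite family of feasible parameters for strongly regular graphs. We give a short proof of their theorem that does without this polynomial. We show that the count behind the claw-bound produces a larger clique than the one usually extracted from it. For the family in question, the order of this clique exceeds the rank of $A+mI$, where $A$ is the adjacency matrix and $-m$ is its smallest eigenvalue, and this is impossible.
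\end{abstract}

\section{Introduction}

Let $\Gamma$ be a strongly regular graph with parameters $(v,k,\lambda,\mu)$ and eigenvalues $k>\sigma>-m$, where $m>1$, and let $f$ be the multiplicity of $\sigma$. Three known facts about the cliques of $\Gamma$ form the background to this note.
\begin{itemize}
\item[$(i)$] No clique has more than $1+\frac{k}{m}$ vertices \cite[Section 3.3.2]{Delsarte}. This is the {\em Delsarte bound}.

\item[$(ii)$] No clique has more than $f+1$ vertices. This is a slightly weakened form of the {\em Cvetkovi\'{c} bound} \cite[Theorem 3.5.1]{Spectra} for the complement of $\Gamma$.

\item[$(iii)$] If no vertex has $r+1$ pairwise non-adjacent neighbors, then some clique has at least $\lambda+2-(r-1)(\mu-1)$ vertices. The argument goes back to Bose and Laskar \cite{BL}; see also \cite[Lemma 4.2]{GKP}. The hypothesis is usually verified by the {\em claw-bound}.
\end{itemize}

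Greaves, Koolen and Park \cite[Theorem 4.3]{GKP} excluded one feasible parameter set for each integer $m\geqslant4$, beginning with $(38875,2046,569,82)$. They take a clique from $(iii)$ and use interlacing to restrict the number of neighbors that an outside vertex has in a maximal clique. An edge count converts this restriction into a cubic inequality for the order of the clique, and they show that the inequality fails on the whole interval between $(iii)$ and $(i)$. Later, Koolen, Lv, Markowsky and Park \cite{KLMP} obtained a general bound on $\lambda$, which covers the members of the family with $m\geqslant6$. It rests on a theorem of Metsch \cite{Metsch}, which applies to the family only for $m\geqslant 5$ (see Remark~\ref{rem:metsch}).

Our aim is to prove the theorem for all $m\geqslant4$ by a single count in the neighborhood of one vertex. We show that, when $\lambda+1>(r+1)(\mu-1)$, the term $(r-1)(\mu-1)$ in $(iii)$ can be halved. The resulting clique already violates $(ii)$, so the interlacing lemma, the edge count, the cubic polynomial and the Delsarte bound are not needed. Section~\ref{sec:prelim} contains the one-line proof of $(ii)$. In Section~\ref{sec:claw} we find the clique, and in Section~\ref{sec:family} we substitute the parameters.

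\section{Definitions and preliminaries}
\label{sec:prelim}

Graphs are finite and simple, and $\Gamma(x)$ denotes the set of neighbors of a vertex $x$. A {\em clique} is a set of mutually adjacent vertices, a {\em coclique} is a set of mutually non-adjacent vertices, and the {\em order} of either is its cardinality. A connected non-complete $k$-regular graph on $v$ vertices is {\em amply regular} with parameters $(v,k,\lambda,\mu)$ if the number of common neighbors is $\lambda$ for every adjacent pair and $\mu$ for every pair at distance $2$. It is {\em strongly regular} if, in addition, its diameter is $2$.

The adjacency matrix $A$ of a strongly regular graph has the simple eigenvalue $k$ and two further eigenvalues $\sigma>-m$, determined by
\begin{equation}\label{eq:eig}
\sigma-m=\lambda-\mu,\qquad \sigma m=k-\mu
\end{equation}
(see \cite[Section 10.2]{GR}). Since $A$ has trace $0$, the multiplicity $f$ of $\sigma$ satisfies
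\begin{equation}\label{eq:mult}
(\sigma+m)f=m(v-1)-k.
\end{equation}

\begin{lemma}{\rm (Cf.\ \cite[Theorem 3.5.1]{Spectra})}\label{lem:rank}
In a strongly regular graph with $m>1$, every clique has order at most $f+1$.
\end{lemma}
\begin{proof}
The matrix $A+mI$ has rank $f+1$, and its principal submatrix on a clique is $J+(m-1)I$, which is nonsingular. Here $J$ is the all-ones matrix.
\end{proof}

\section{The claw-bound and cliques}
\label{sec:claw}

Throughout this section, $\Gamma$ is an amply regular graph with parameters $(v,k,\lambda,\mu)$ and $x$ is a fixed vertex. For $y\in\Gamma(x)$, put $N[y]=\{y\}\cup(\Gamma(x)\cap\Gamma(y))$. Then $|N[y]|=\lambda+1$. Since $x$ is a common neighbor of any two vertices of $\Gamma(x)$, we also have
\begin{equation}\label{eq:meet}
|N[y]\cap N[z]|\leqslant\mu-1\qquad\text{for distinct non-adjacent } y,z\in\Gamma(x).
\end{equation}

The claw-bound (see \cite{KP} or \cite[Lemma 4.1]{GKP}) comes from estimating the union of the sets $N[y]$ over a coclique. The same estimate holds for the vertices that are covered at most twice.

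\begin{lemma}\label{lem:claw}
Let $\{y_1,\ldots,y_s\}$ be a coclique in $\Gamma(x)$, and let $W$ be the set of vertices that lie in exactly one or exactly two of $N[y_1],\ldots,N[y_s]$. Then
\[
k\geqslant|W|\geqslant s(\lambda+1)-\binom{s}{2}(\mu-1).
\]
\end{lemma}
\begin{proof}
The first inequality holds because $W\subseteq\Gamma(x)$. For $w\in\Gamma(x)$, let $d_w$ be the number of sets $N[y_i]$ containing $w$. The number $d_w-\binom{d_w}{2}$ equals $1$ if $d_w\in\{1,2\}$ and is at most $0$ otherwise. Hence
\[
|W|\geqslant\sum_{w\in\Gamma(x)}\left(d_w-\binom{d_w}{2}\right)=\sum_i|N[y_i]|-\sum_{i<j}|N[y_i]\cap N[y_j]|,
\]
and \eqref{eq:meet} gives the second inequality.
\end{proof}

Next we show that $s$ cliques suffice to cover $W$ when the coclique is as large as possible. The cliques $C_i$ below are those of the Bose--Laskar argument, and their extensions to maximal cliques are also used in \cite{Metsch,GKMP}. Koolen and Gebremichel \cite{KG}, in their study of the parameters $(1911,270,105,27)$, likewise ask whether a common neighbor of two coclique vertices is adjacent to all of such a clique. In our setting, counting its neighbors settles the question.

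\begin{proposition}\label{prop:clique}
Let $r$ be a positive integer such that
\begin{itemize}
\item[$(a)$] $\lambda+1>(r+1)(\mu-1)$, and
\item[$(b)$] $(r+1)(\lambda+1)-\binom{r+1}{2}(\mu-1)>k$.
\end{itemize}
Then $\Gamma$ has a clique of order at least $\lambda+2-\frac12(r-1)(\mu-1)$.
\end{proposition}
\begin{proof}
Let $\{y_1,\ldots,y_s\}$ be a coclique of maximum order in $\Gamma(x)$, so that the sets $N[y_i]$ cover $\Gamma(x)$. By $(b)$ and Lemma~\ref{lem:claw}, there is no coclique of order $r+1$ in $\Gamma(x)$, and so $s\leqslant r$. Put $C_i=N[y_i]\setminus\bigcup_{j\neq i}N[y_j]$. This is a clique, since replacing $y_i$ by two non-adjacent vertices of $C_i$ would give a larger coclique. Extend $C_i$ to a clique $L_i$ that is maximal within $\Gamma(x)$.

We claim that the set $W$ of Lemma~\ref{lem:claw} is contained in $L_1\cup\cdots\cup L_s$. A vertex lying in $N[y_i]$ and in no other $N[y_j]$ belongs to $C_i\subseteq L_i$. So let $w$ lie in exactly two of these sets, say $N[y_1]$ and $N[y_2]$, and suppose that $w\notin L_1\cup L_2$. For $i=1,2$, the maximality of $L_i$ gives a vertex $u_i\in L_i$ that is not adjacent to $w$, and $C_i\subseteq N[u_i]$. Thus $\Gamma(x)$ is covered by the $s+1$ sets
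\[
N[y_1]\cap N[y_2],\quad N[u_1],\quad N[u_2],\quad N[y_3],\ \ldots,\ N[y_s].
\]
By \eqref{eq:meet}, the first set has at most $\mu-1$ vertices, and each of the others meets $N[w]$ in at most $\mu-1$ vertices. Hence $\lambda+1=|N[w]|\leqslant(s+1)(\mu-1)$, contrary to $(a)$. This proves the claim.

By Lemma~\ref{lem:claw}, some $L_i$ therefore has order at least $|W|/s\geqslant\lambda+1-\frac12(s-1)(\mu-1)$. As $s\leqslant r$, the clique $L_i\cup\{x\}$ is as required.
\end{proof}

\section{The infinite family}
\label{sec:family}

We now compare Proposition~\ref{prop:clique} with Lemma~\ref{lem:rank}.

\begin{theorem}{\rm (Greaves, Koolen and Park \cite[Theorem 4.3]{GKP})}\label{thm:main}
For no integer $m\geqslant4$ does there exist a strongly regular graph with parameters
\begin{itemize}
\item[] $v=1+k+k(k-\lambda-1)/\mu$,
\item[] $k=(m+1)(m(2-\mu)+2\lambda)/2+1$,
\item[] $\lambda=\frac{(m-3)^5+15(m-3)^4+91(m-3)^3+283(m-3)^2}{2}+226(m-3)+148$,
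\item[] $\mu=(m-3)^3+10(m-3)^2+33(m-3)+38$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $\Gamma$ is such a graph, and put $t=\binom m2$. Expanding the parameters gives
\begin{gather*}
\mu=m^3+m^2+2,\qquad \lambda=\tfrac12(m^5+m^3+4m^2-4m+2)=(t+1)\mu-m-1,\\
k=(m+1)(\lambda+1)-\tbinom{m+1}{2}(\mu-1)+t=(mt+1)\mu-m.
\end{gather*}

We apply Proposition~\ref{prop:clique} with $r=m+1$. Since $m\geqslant4$, we have $t\geqslant m+2$. Thus $\lambda+1\geqslant(m+3)\mu-m>(m+2)(\mu-1)$, which is $(a)$. Condition $(b)$ follows from it, because
\[
(m+2)(\lambda+1)-\tbinom{m+2}{2}(\mu-1)-k=\lambda+1-(m+1)(\mu-1)-t>\mu-1-t>0.
\]
So $\Gamma$ has a clique of order
\begin{equation}\label{eq:lower}
c\geqslant\lambda+2-\tfrac12m(\mu-1)=\tfrac12(m^5-m^4+4m^2-5m+6).
\end{equation}

By \eqref{eq:eig}, the eigenvalues of $\Gamma$ other than $k$ are $\sigma=t\mu-1$ and $-m$. As $k-\lambda-1=(m-1)t\mu$, we have $v-1=k(1+(m-1)t)$, and \eqref{eq:mult} becomes $(\sigma+m)f=k(m-1)(mt+1)$. Here
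\[
2(\sigma+m)=(m^2-1)(m^3+2),\quad 2k=(m^3+2)(m^3-m+2),\quad 2(mt+1)=(m+1)(m^2-2m+2),
\]
so $f=\frac12(m^3-m+2)(m^2-2m+2)$. Lemma~\ref{lem:rank} now gives
\begin{equation}\label{eq:upper}
c\leqslant f+1=\tfrac12(m^5-2m^4+m^3+4m^2-6m+6).
\end{equation}
The lower bound \eqref{eq:lower} exceeds the upper bound \eqref{eq:upper} by $\frac12(m^4-m^3+m)>0$, a contradiction.
\end{proof}

\begin{remark}
For $m=4$, the proof finds a clique of order at least $409$, while $A+4I$ has rank $311$. The clique used in \cite{GKP} is only guaranteed to have order $247$. In general that guarantee is $\lambda+2-m(\mu-1)=f+1-m^3$, so the factor $\frac12$ in Proposition~\ref{prop:clique} is what brings Lemma~\ref{lem:rank} into play. Outside the family, the cubic polynomial of \cite{GKP} excludes some parameters that our argument does not, such as $(23276,1330,372,58)$.
\end{remark}

\begin{remark}\label{rem:metsch}
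Metsch's theorem \cite{Metsch}, in the form quoted in \cite{KLMP}, assumes $(b)$ and $\lambda+1>(2r-1)(\mu-1)$. It concludes that $\Gamma$ is the point graph of a partial linear space with at most $r$ lines through each point, which forces $\mu\leqslant r^2$. Taking $r=m+1$, this too excludes the members of the family with $m\geqslant5$. For $m=4$, condition $(b)$ requires $r\geqslant5$, and then Metsch's other hypothesis fails. Proposition~\ref{prop:clique} treats all cases at once because it has $r+1$ in place of $2r-1$.
\end{remark}

\end{document}
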